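\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb CP}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Exponentially many Petrovskii lacunas]{Singularities of wavefronts with exponentially many local Petrovskii lacunas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ordinary real function singularity of corank three has {\em local Petrovskii lacunas}, and that for large multiplicity their number is at least $e^{c\mu}$, where $\mu$ is the Milnor number. The same holds in every odd corank $n\ge3$ for ordinary singularities of odd multiplicity. The exponent is optimal up to a factor $\log\mu$. In contrast, a simple or parabolic singularity has at most four lacunas. For ordinary singularities of corank three and multiplicity at least six, we decide in all four parity cases whether a lacuna exists. We also construct exponentially many types of global lacunas of strictly hyperbolic operators in any number $N\ge4$ of variables.

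The main tool is a Helly-type theorem. The Petrovskii cycle of a generic union of hyperbolic hypersurfaces in projective $n$-space is homologous to zero as soon as every $n$ of their hyperbolicity cones have a common vector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and terminology}
A {\em lacuna} of a hyperbolic operator is a component of the complement of its wavefront from which the fundamental solution extends regularly across the boundary. Petrovskii \cite{Petr} related this property to the vanishing of a homology class, and Atiyah, Bott and G\aa rding \cite{ABG} developed both his theory and its local version. At a point of the wavefront of a strictly hyperbolic operator with isolated generating singularity, the local problem is a problem on the real discriminant of this singularity, see \cite{Vas86}, \cite{APLT}. We recall it in the form given in \cite{kashin}.

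Let $f:(\C^n,\R^n,0)\to(\C,\R,0)$ be an isolated function singularity, $B$ its Milnor ball, and $\{f_\lambda\}$ a real versal deformation. Suppose that $V_\lambda=f_\lambda^{-1}(0)\cap B$ is nonsingular. The group $\tilde H_{n-1}(V_\lambda,\partial V_\lambda)$ contains two {\em local Petrovskii classes}. The {\em even} class is that of $V_\lambda\cap\R^n$, oriented by the form $dx_1\wedge\dots\wedge dx_n/df_\lambda$. For the {\em odd} class, take two equally oriented copies of $\R^n$ and push them off $V_\lambda$ in opposite imaginary directions. Their sum is homologous in $B\setminus V_\lambda$, modulo $\partial B$, to the Leray tube around the odd class.

\begin{definition}\rm
An {\em even} (respectively, {\em odd}) {\em local lacuna} of $f$ is a local component of the complement of the real discriminant on which the even (respectively, odd) class is zero.
\end{definition}

The generating function of a wavefront in $\R^N$ depends on $N-2$ variables. The fundamental solution is governed by the even class if $N$ is even, and by the odd class if $N$ is odd. Adding to $f$ a definite quadratic form in two new variables preserves both kinds of lacunas, and adding an indefinite one interchanges them \cite{kashin}. Thus a stable equivalence class gives four problems, according to the parities of $N$ and of the positive inertia index $i_+$ of the quadratic part.

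Morse points were treated by Davydova and Borovikov (see \cite{ABG}), the classes $A_2$ and $A_3$ by G\aa rding \cite{Gord}, and all simple singularities by Vassiliev \cite{Vas86}. Partial results on unimodal singularities are given in \cite{APLT} and \cite{kashin}. Recently Vassiliev \cite{para2} completed the list for parabolic singularities, by a computer-assisted enumeration of all components of their discriminant complements. Lacunas are rare in the simple and parabolic lists: no entry exceeds four.

We show that this rarity does not persist, and we do so for the generic singularities of given corank and multiplicity.

\begin{definition}\rm
A singularity $f=f_d+(\mbox{terms of degree}>d)$ in $n$ variables is {\em ordinary of multiplicity} $d\ge3$ if the homogeneous polynomial $f_d$ defines a nonsingular hypersurface in $\CP^{n-1}$.
\end{definition}

Its corank is $n$, and its Milnor number is $\mu=(d-1)^n$. The case $n=d=3$ is the parabolic class $P_8$.

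\subsection{Statement and interpretation of results}

\begin{theorem}\label{main}
Let $n\ge3$ be odd, and let $f$ be an ordinary real singularity of multiplicity $d$ in $n$ variables. Suppose that $n=3$ or that $d$ is odd. Then $f$ has an odd local lacuna. Moreover, there are constants $c>0$ and $d_0$, depending only on $n$, such that for $d\ge d_0$ the number of odd local lacunas of $f$ is at least $e^{c\mu}$.
\end{theorem}

The number of {\em all} local components of the discriminant complement is at most $e^{C\mu\log\mu}$, where $C=C(n)$. Indeed, $f$ and a $\mu$-parameter versal deformation can be taken polynomial of degree $O(d)$. By Bezout's theorem the discriminant then lies in an algebraic hypersurface of degree $O(d^{n+1})$ in $\R^\mu$, and the estimates of \cite{Mil} apply. So, on the logarithmic scale, lacunas are almost as numerous as arbitrary components.

In corank three there is also a bound that is meaningful for small $d$.

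\begin{theorem}\label{ovals}
Let $f$ be an ordinary real singularity in three variables, and let $k$ be the number of components of the real projective curve $\{f_d=0\}$. Then $f$ has at least $2^k$ odd local lacunas if $f_d$ is not a hyperbolic polynomial, and at least $2^k-1$ if it is.
\end{theorem}

For $P_8^1$ and $P_8^2$ these bounds equal $2$ and $3$, which are the exact numbers found in \cite{para2}. In particular, the third lacuna of $P_8^2$, discovered there, belongs to a general series.

The lacunas of Theorems \ref{main} and \ref{ovals} belong to the case where $N$ is odd and $i_+$ is even. The other three cases are very different.

\begin{theorem}\label{table}
For ordinary real singularities of corank three and multiplicity $d\ge6$, the existence of local lacunas in versal generating families is described by Table \ref{t1}.
\end{theorem}

\begin{table}[h]
\caption{Numbers of local lacunas at ordinary singularities of corank three and multiplicity $d\ge6$. The entries $*$ are positive, and are at least $e^{c\mu}$ for $d\ge d_0$.}
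\label{t1}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Principal part $f_d$ & $N$ even & $N$ even & $N$ odd & $N$ odd \\
 & $i_+$ even & $i_+$ odd & $i_+$ even & $i_+$ odd \\
\hline
indefinite & $0$ & $0$ & $*$ & $0$ \\
\hline
positive definite & $0$ & $\ge1$ & $*$ & $\ge1$ \\
\hline
negative definite & $\ge1$ & $0$ & $*$ & $\ge1$ \\
\hline
\end{tabular}
\end{center}
\end{table}

We do not claim that our constructions give all lacunas. The existence of odd lacunas for even $n$, and for even $d$ when $n\ge5$, is not settled here.

\subsection{An application to global lacunas}
Let $P$ be a strictly hyperbolic homogeneous polynomial in $N$ variables. A point outside the wavefront determines a hyperplane section of the projective hypersurface $\{P=0\}$. We call it a {\em lacunary section} if it satisfies the Petrovskii condition, which is recalled in \S\ref{global}. The point then lies in a lacuna \cite{ABG}.

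\begin{theorem}\label{thglobal}
1. For every $N\ge4$ there is $c>0$ such that, for all large even $d$, the real parts of lacunary sections of strictly hyperbolic operators of order $d$ realize at least $\exp(cd^{N-2})$ isotopy types. All the corresponding points can be taken in the propagation cones.

2. For $N=4$, a nonsingular real plane curve is a lacunary section of some strictly hyperbolic operator if and only if it is dividing or has no real points.
\end{theorem}

The ``only if'' part of statement 2 is contained in Petrovskii's criterion.

\subsection{On the method and related work}
The obvious way to annihilate the odd class is to make $f_\lambda$ hyperbolic, that is, to make all its zeros real on every line through some point. This gives Theorem \ref{ovals}. To obtain many lacunas we smooth a union of hyperbolic hypersurfaces. By Helly's theorem, if every $n+1$ of their hyperbolicity regions in $\R^n$ have a common point, then the union is again hyperbolic. Theorem \ref{helly} shows that for a lacuna it suffices that every $n$ of the regions meet. The gap between $n$ and $n+1$ leaves room for about $d^n$ independent local choices.

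Theorem \ref{helly} has two classical prototypes. One is the piecewise polynomial fundamental solution of a product of first order operators, see \cite{ABG}. The other is the fact that a coherently oriented smoothing of real lines is a dividing curve, see \cite{Rokh}. The idea of counting real hypersurfaces by their nesting trees is due to Orevkov and Kharlamov \cite{OK}. In corank three we use Vinnikov's self-adjoint determinantal representations \cite{Vin}, and a greedy argument familiar from the theory of joint numerical ranges, see \cite{LP}.

\subsection*{Conventions}
We assume $n\ge2$. Points of $\R^{n+1}$ are written as $y=(t,x)$, and $\R^n$ is identified with the chart $\{t=1\}$. A {\em form} is a real homogeneous polynomial. The {\em tree} of a compact component $Z_0$ of a smooth hypersurface in $\R^n$ is the rooted tree formed by $Z_0$ and all components that it encloses, ordered by enclosure. Proofs end with the sign $\Box$.

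\section{Petrovskii forms and local lacunas}

An {\em even field} is a smooth map $\xi:S^n\to\R^{n+1}$ with $\xi(-y)=\xi(y)$.

\begin{definition}\rm
A pair $(\xi,s)$, where $\xi$ is an even field and $s>0$, is {\em adapted} to a form $F$ if
\begin{itemize}
\item[(a)] $dF_y(\xi(y))\ne0$ at all zeros $y\in S^n$ of $F$;
\item[(b)] $F(y+i\sigma\xi(y))\ne0$ for all $y\in S^n$ and $0<\sigma\le s$.
\end{itemize}
The map
$$\Pi:S^n\to\CP^n\setminus\{F=0\},\qquad \Pi(y)=[y+is\xi(y)],$$
is the {\em Petrovskii cycle}. We call $F$ a {\em Petrovskii form} if, for some adapted pair, the class of $\Pi$ in $H_n(\CP^n\setminus\{F=0\};\C)$ is zero.
\end{definition}

We have $\im F(y+i\sigma\xi)=\sigma\,(dF_y(\xi)+O(\sigma^2))$. Hence (a) implies (b) for small $s$. It also follows that (a) and (b) together are stable under small real perturbations of $F$, and this remains true if $y$ is restricted to a compact subset of $S^n$. Since chains are compact, Petrovskii forms of a given degree form an open set. Note also that
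\begin{equation}\label{sym}
\Pi(-y)=\overline{\Pi(y)}.
\end{equation}

\begin{proposition}\label{local}
Let $n$ be odd, and let $f$ be an ordinary singularity with principal part $f_d$. Let $H(t,x)$ be a Petrovskii form with $H(0,x)=f_d(x)$. Then $f$ has an odd local lacuna in which the real zero sets are isotopic, after a dilation, to the part of $\{H(1,x)=0\}$ in a large ball. The isotopy respects the natural identification of the boundaries with $\{f_d=0\}\cap S^{n-1}$.
\end{proposition}

\noindent{\it Proof.}
After a small perturbation not affecting $f_d$, the complex hypersurface $V=\{H(1,x)=0\}$ is nonsingular. For small $\lambda>0$ put
$$f_\lambda(x)=f(x)-f_d(x)+\lambda^dH(1,x/\lambda).$$
This family is induced from the versal deformation. Since $f_d$ is nondegenerate, there is $R$ such that the zero set of $f_\lambda$ is transversal to all spheres with radii between $R\lambda$ and the radius of $B$, in both the complex and the real domain. On the ball $B_R\subset\C^n$ of radius $R$, the functions $\lambda^{-d}f_\lambda(\lambda x)$ converge to $H(1,x)$. Thus $V_\lambda$, together with its real part, is isotopic to $V\cap B_R$ with a collar attached.

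The odd class is therefore determined by its intersection indices with the cycles $\gamma\subset V\cap B_R$. Up to sign, such an index is the intersection index of a chain $\Delta\subset B_R$ bounded by $\gamma$ with the two displaced copies of $\R^n$. For small $s$ the part of $\Pi$ in $B_R$ is such a pair of copies. Indeed, the two hemispheres are displaced in opposite directions by (\ref{sym}), and they induce the same orientation on $\R^n$ because $n$ is odd. Now $\Delta$ is a cycle modulo $\{H=0\}$, while $\Pi$ bounds in the complement of this hypersurface. So the index is zero. \hfill$\Box$

\section{Unions of hyperbolic hypersurfaces}

\subsection{A Helly-type theorem}
A form $A$ is {\em strictly hyperbolic} with respect to $e$ if $A(e)\ne0$ and the polynomial $\tau\mapsto A(y+\tau e)$ has only real simple roots for every real $y$ not proportional to $e$. The component $\Gamma$ of the set $\{A\ne0\}$ that contains $e$ is a convex cone, and $A$ is strictly hyperbolic with respect to all vectors of $\Gamma$, see \cite{ABG}. At a real zero $y\ne0$ of $A$, the covector $dA_y$ has a constant sign on $\Gamma$. The open half-space bounded by $\ker dA_y$ and containing $\Gamma$ is the {\em positive side} at $y$. It is the same for $y$ and $-y$.

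\begin{theorem}\label{helly}
Let $A_1,\dots,A_r$ be strictly hyperbolic forms on $\R^{n+1}$ with cones $\Gamma_1,\dots,\Gamma_r$. Suppose that
\begin{itemize}
\item[\rm(i)] no $n+1$ of these forms have a common zero in $\CP^n$;
\item[\rm(ii)] every collection of at most $n$ of the cones has a common vector.
\end{itemize}
Then there is an even field $\xi$ that points to the positive side at each real zero of each $A_k$. For any such field and small $s>0$, the cycle $\Pi$ is homologous to zero over $\C$ in $U=\CP^n\setminus\{A_1\cdots A_r=0\}$.
\end{theorem}

\noindent{\it Proof.}
At most $n$ forms vanish at a given point, so by (ii) their positive sides intersect. A partition of unity and symmetrization give $\xi$.

The variety $U$ is affine. By Grothendieck's theorem \cite{Gro}, the group $H^n(U;\C)$ is spanned by the classes of the forms
$$\omega=\frac{Q\,\Omega}{\prod A_k^{a_k}},\qquad a_k\ge0,\qquad \deg Q=\sum a_k\deg A_k-n-1,$$
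where $\Omega$ is the contraction of the volume form of $\C^{n+1}$ with the Euler field. We show that $\int_\Pi\omega=0$ by induction on the number $p$ of positive exponents $a_k$.

Suppose that $p\le n$, and let $e$ be a common vector of the corresponding cones. The fields $(1-\rho)\xi+\rho e$, $0\le\rho\le1$, point to the positive sides of these $p$ forms. So, in the complement of their zeros, $\Pi$ is homotopic to the map $y\mapsto[y+i\sigma e]$ with small $\sigma$. By hyperbolicity, this map avoids the zeros for all $\sigma>0$. As $\sigma\to\infty$ it contracts to the point $[e]$. Hence the integral is zero.

Suppose that $p\ge n+1$. Choose $n+1$ of the poles, say $A_1,\dots,A_{n+1}$, and put $d_k=\deg A_k$. By (i), the forms $A_1^{a_1},\dots,A_{n+1}^{a_{n+1}}$ are a regular sequence. By Macaulay's theorem (see \cite{GH}, Chapter 5), the quotient of the polynomial ring by their ideal $\mathfrak a$ vanishes in degrees above $\sum_{k\le n+1}a_kd_k-n-1$. In this degree it is spanned by their Jacobian $J$. If $Q\in\mathfrak a$, then $\omega$ is a sum of forms with fewer poles. This always happens if $p>n+1$.

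It remains to consider the case $p=n+1$, $Q=J$. Then $\omega$ is a constant multiple of $d\log u_1\wedge\dots\wedge d\log u_n$, where $u_k=A_k^{d_{n+1}}/A_{n+1}^{d_k}$. So the integral is proportional to the degree of the map $u\circ\Pi:S^n\to(\C^*)^n$. The map $u$ is real. By (\ref{sym}), composing $u\circ\Pi$ with the antipodal map is therefore the same as composing it with complex conjugation. The first operation multiplies the degree by $(-1)^{n+1}$, and the second by $(-1)^n$. Hence the degree is zero. \hfill$\Box$

\subsection{Oriented smoothing}
Choose vectors $e_k\in\Gamma_k$, and put $B_k=\partial_{e_k}A_k$ and
\begin{equation}\label{smooth}
G_\varepsilon(y)=\re\prod_{k=1}^r\bigl(A_k(y)+i\varepsilon|y|B_k(y)\bigr).
\end{equation}
Only even powers of $|y|$ occur here. So $G_\varepsilon$ is a form, and it tends to $A_1\cdots A_r$ as $\varepsilon\to0$.

\begin{proposition}\label{smoothing}
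Let the even field $\xi$ point to the positive side at each real zero of each $A_k$. Then for every sufficiently small $s$, and all sufficiently small $\varepsilon>0$, the pair $(\xi,s)$ is adapted to $G_\varepsilon$. At the real zeros of $G_\varepsilon$, the argument of the product in $(\ref{smooth})$ has a negative derivative along $\xi$.
\end{proposition}

\noindent{\it Proof.}
Extend $|y|$ analytically to a neighborhood of $S^n$. Near the real zeros of $A_k$, the function $R_k=A_k/(|y|B_k)$ is regular and has a positive derivative along $\xi$. Put $z=y+i\sigma\xi(y)$, where $0\le\sigma\le s$. If $s$ is small, there are $c>0$ and neighborhoods $U_k\subset S^n$ of the zero sets such that
$$\im R_k(z)\ge c\sigma\ \mbox{ for } y\in U_k,\qquad |A_k(z)|\ge c\ \mbox{ for } y\notin U_k.$$
For small $\varepsilon$ the factors in (\ref{smooth}) do not vanish at $z$. The equation $G_\varepsilon(z)=0$ is thus equivalent to $\prod\tau_k=-1$, where
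$$\tau_k=\frac{A_k-i\varepsilon|y|B_k}{A_k+i\varepsilon|y|B_k}\,(z).$$
If $y\notin U_k$, then $\tau_k=1+O(\varepsilon)$. Also $\log|\tau_k|=O(\varepsilon\sigma)$, because $|\tau_k|=1$ for $\sigma=0$. If $y\in U_k$, then $\tau_k=(R_k-i\varepsilon)/(R_k+i\varepsilon)$, and
$$|\tau_k|^2=1-\frac{4\varepsilon\im R_k}{|R_k+i\varepsilon|^2}\le1-\frac{c\sigma}{\varepsilon}\,|\tau_k-1|^2.$$

Suppose that $\re\prod\tau_k\le0$. Then $|\tau_k-1|\ge1/(2r)$ for some $k$, and $y\in U_k$ for this $k$. Therefore
$$\log\Bigl|\prod\tau_k\Bigr|\le-c'\sigma/\varepsilon+C\varepsilon\sigma,$$
where $c'>0$ and $C$ do not depend on $\varepsilon$. For small $\varepsilon$ and $\sigma>0$ the right-hand side is negative, which gives (b). At a real zero of $G_\varepsilon$ we divide this inequality by $\sigma$ and let $\sigma\to0$. This gives the statement on the argument, and hence (a). \hfill$\Box$
\medskip

\begin{definition}\rm
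An {\em admissible system} is a collection of strictly hyperbolic forms $A_1,\dots,A_r$ such that
\begin{itemize}
\item[--] each $A_k(0,x)$ is positive definite, so that the zero set of $A_k$ is a nest of topological spheres in $\R^n$;
\item[--] all these spheres are in general position, and no $n+1$ of the forms $t,A_1,\dots,A_r$ have a common zero in $\CP^n$;
\item[--] every collection of at most $n$ of the innermost regions $K_k\subset\R^n$ of these nests has a common point.
\end{itemize}
Its {\em degree} is $\sum\deg A_k$. We take for $\Gamma_k$ the cone over $K_k$.
\end{definition}

The positive sides of all spheres of an admissible system are the inner ones. Theorem \ref{helly} applies to the forms $t,A_1,\dots,A_r$, with the cone $\{t>0\}$ for the first one. We can take $\xi=\partial/\partial t$ near the equator $\{t=0\}$. A chain bounded by $\Pi$ in the complement of $\{tA_1\cdots A_r=0\}$ also avoids $\{tG_\varepsilon=0\}$ if $\varepsilon$ is small. Together with Proposition \ref{smoothing}, this shows that
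\begin{equation}\label{tG}
(\xi,s)\mbox{ is adapted to }tG_\varepsilon,\mbox{ and }\Pi\sim0\mbox{ in }\CP^n\setminus\{tG_\varepsilon=0\}.
\end{equation}

Let the {\em index} $I(x)$ be the number of spheres of the system that enclose $x$. The {\em oriented smoothing} of the system is the union of the boundaries of the sets $\{I\ge j\}$, with the corners rounded and the boundaries for different $j$ pushed apart.

The set $\{G_\varepsilon(1,x)=0\}$ is this oriented smoothing. Indeed, let $-\pi\Theta$ be the branch of the argument of the product (\ref{smooth}) on $\R^n$ that is close to zero at infinity. Then $\Theta\to I$ outside the spheres as $\varepsilon\to0$, and $G_\varepsilon=0$ exactly where $\Theta\in\frac12+\Z$. The field $\xi$ induces a flow on $\R^n$. Along it $I$ is non-decreasing, and $\Theta$ increases at its half-integer levels. So the trajectories identify the boundary of $\{I\ge j\}$ with the nearby hypersurface $\{\Theta=j-\frac12\}$.

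\begin{remark}\rm
Take four equal balls in $\R^3$, centered at the vertices of a regular tetrahedron, such that every three of them meet but all four do not. A generic perturbation of their spheres is an admissible system. The set $\{I\ge3\}$ has four components, so the resulting Petrovskii form of degree eight is not hyperbolic.
\end{remark}

\section{Admissible systems with many topological types}

\begin{proposition}\label{many}
There are $c_1>0$ and $m_0$, depending only on $n$, with the following property. For every even $m\ge m_0$, at least $2^{c_1m^n}$ non-isomorphic trees occur as trees of components of oriented smoothings of admissible systems of degree $m$. The forms $A_k(0,x)$ of these systems can be chosen arbitrarily close to powers of $|x|^2$.
\end{proposition}

We first describe model arrangements in a cube, then count their trees, and finally realize them by admissible systems.

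\subsection{The model arrangements}
Let $\ell=2^k$ with $k\ge2$, and let $D=n+2$. For $1\le j\le\ell$ let $\nu(j)$ be the exponent of $2$ in $j$, and put $\nu(0)=k$. Choose a step function $v$ on $[\frac12,\ell+\frac12]$ such that
\begin{itemize}
\item[--] $v=0$ near the integers;
\item[--] $v=-D(1+\nu(j))$ on $[j+\frac1{2n},\,j+1-\frac1{2n}]$, for $j=0,\dots,\ell$;
\item[--] on each remaining interval $v$ is monotone, with unit jumps;
\item[--] the jump points, together with $1$, are linearly independent over $\mathbb Q$.
\end{itemize}
There are at most $2D\sum_j(1+\nu(j))\le6D\ell$ jumps.

In the cube $[\frac12,\ell+\frac12]^n$ with coordinates $u_1,\dots,u_n$, consider three families of cooriented hyperplanes:
\begin{enumerate}
\item $u_i=j$ for $j=1,\dots,\ell$, cooriented towards the growth of $u_i$;
\item $u_i=a$, where $a$ is a jump point, cooriented towards the growth of $v(u_i)$;
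\item $u_1+\dots+u_n=j$ for $j=1,\dots,n(\ell+1)$, cooriented towards the decrease of the sum.
\end{enumerate}
The function
$$I=\varphi+\sum v(u_i),\qquad \varphi=\sum\lfloor u_i\rfloor-\Bigl\lfloor\sum u_i\Bigr\rfloor,$$
increases by one whenever a hyperplane is crossed in the direction of its coorientation. Outside the hyperplanes we have $1-n\le\varphi\le0$.

The arrangement is in general position except at the $\ell^n$ integer points, where $n+1$ hyperplanes meet. Choose a sign $\omega_p$ for each integer point $p$. Near $p$, move the hyperplane of the third family slightly, so that a small simplex appears. We do this so that $\varphi=1$ on the simplex if $\omega_p=+$, and $\varphi=-n$ if $\omega_p=-$. Let $Z(\omega)$ be the oriented smoothing of the resulting arrangement.

\subsection{Counting the trees}
A {\em block of level} $h$, $0\le h\le k$, is the set $Q$ of integer points in a product of intervals of the form $(a2^h,(a+1)2^h]$, $a\in\Z$, within our cube. Let $\hat Q$ be the union of the unit cubes centered at its points. On the boundary of $\hat Q$ we have
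$$I\le1-D(h+1)=-n-1-Dh.$$
Near the unit segments joining neighboring points of $Q$, and near these points themselves, we have $I\ge-n-Dh$. So $Q$ lies in one component of the set $\{I\ge-n-Dh\}$, and this component lies inside $\hat Q$. Its outer boundary gives a component $Z_Q$ of $Z(\omega)$. Denote the tree of $Z_Q$ by $T_Q(\omega)$. If $Q'\subset Q$, then $Z_Q$ encloses $Z_{Q'}$.

\begin{lemma}\label{switch}
Changing $\omega_p$ from $+$ to $-$ affects only the components enclosed by $Z_{\{p\}}$, and increases their number by $n$.
\end{lemma}

\noindent{\it Proof.}
Near $p$ we have $I\ge-n$. So the components passing near $p$ bound sets $\{I\ge j\}$ with $j>-n$, and they lie inside $Z_{\{p\}}$. This proves the first statement.

Put $w=u-p$. In the unit cube centered at $p$, we have $I<-n$ unless all $|w_i|<\frac1{2n}$. In this smaller cube $I=-n+M+\sum v(u_i)$. Here $M$ is the number of positive values among $w_1,\dots,w_n$ and the slightly shifted function $-\sum w_i$. Up to isotopy, $I$ is non-increasing along the rays from $p$ outside a small ball. Hence, for $0\le a\le n+1$, the part of $\{I\ge a-n\}$ in the cube is homotopy equivalent to the set $\{M\ge a\}$ for $n+1$ hyperplanes bounding a simplex. By Alexander duality it has $b_0+b_{n-1}$ boundary components.

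If $\omega_p=+$, all sets $\{M\ge a\}$ are star-shaped with respect to a point of the simplex. We get $n+2$ components in total.

If $\omega_p=-$, then $\{M\ge0\}$ is contractible and $\{M\ge n+1\}$ is empty. For $1\le a\le n$, the set $\{M\ge a\}$ is covered by the convex sets on which $a$ chosen functions are positive. Any proper subset of the $n+1$ functions can be simultaneously positive, but not all of them. Therefore $\{M\ge a\}$ is homotopy equivalent to the $(n-a)$-skeleton of an $n$-simplex. We get two components for $a=1$, one for each $a$ with $1<a<n$, and $n+1$ for $a=n$. The total, including $a=0$, is $2n+2$. \hfill$\Box$

\begin{lemma}\label{graft}
Let a rooted tree with $r$ marked leaves be fixed, and replace these leaves by arbitrary rooted trees. Then each isomorphism class of the resulting trees arises from at most $r!$ sequences of isomorphism classes of the inserted trees.
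\end{lemma}

\noindent{\it Proof.}
We use induction on the height. The resulting tree determines the multiset of its branches at the root. Remove from it the fixed multiset of branches without marked leaves. Suppose that $q$ branches remain, and that they carry $r_1,\dots,r_q\ge1$ marks. They can be matched with the branches of the fixed tree in at most $q!$ ways. It remains to note that $q!\,r_1!\cdots r_q!\le r!$. \hfill$\Box$
\medskip

Let $N_h$ be the minimum, over the blocks $Q$ of level $h$, of the number of isomorphism classes of the trees $T_Q(\omega)$. By Lemma \ref{switch}, for a block of level two the number of vertices of $T_Q(\omega)$ takes $4^n+1$ values. So $N_2>4^n$.

A block of level $h$ consists of $2^n$ blocks of level $h-1$. Their trees depend on disjoint sets of signs, and the rest of $T_Q(\omega)$ does not depend on $\omega$. Lemma \ref{graft} and the inequality $(2^n)!\le(2^n)^{2^n-1}$ give
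$$N_h/2^n\ge(N_{h-1}/2^n)^{2^n}.$$
Consequently
\begin{equation}\label{count}
N_k\ge2^{(\ell/4)^n}.
\end{equation}

\subsection{Proof of Proposition \ref{many}}
Put $u_i=(x_i^2-1)/(2\delta)$ for small $\delta>0$. This identifies the model cube with a cube of size $O(\delta)$ near the point $x^0=(1,\dots,1)$. The first two families become hyperplanes with conormals $\pm dx_i$. The third family becomes the nest of spheres $|x|^2=n+2\delta j$, cooriented inwards. We make four successive modifications, each much smaller on the cube than the previous one.

{\em Tilting.} Choose covectors $\alpha_i$ close to $-dx_i$ such that every $n$ of the $2n+1$ covectors
\begin{equation}\label{covectors}
dx_i,\qquad\alpha_i,\qquad-(dx_1+\dots+dx_n)
\end{equation}
are linearly independent. Turn each hyperplane with conormal $-dx_i$ around its point nearest to $x^0$, so that its conormal becomes $\alpha_i$. These hyperplanes belong to the second family, and $u=(x-x^0)/\delta+O(\delta)$ on the cube. So if the $\alpha_i$ are close enough to $-dx_i$, the arrangement in the cube stays isotopic to the model one for all small $\delta$.

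For every $n$ of the covectors (\ref{covectors}), choose a vector $w$ on which they are positive, and a point $x^0+\theta w$ with small $\theta>0$. The last covector in (\ref{covectors}) is the inner conormal of the ball $\{|x|^2<n\}$ at $x^0$. Hence, for small $\delta$, these finitely many points witness the following property. Among the positive half-spaces of our hyperplanes and the innermost ball of the nest, every $n$ sets have a common point. We fix such a $\delta$. The remaining modifications will be small enough to preserve this property.

{\em Choosing the signs.} The images of the integer points form a product grid with $\ell$ values of each coordinate. So there is a polynomial $K(x)$ of degree at most $n(\ell-1)$ with any prescribed signs at these points. Let $A_1$ be the homogenization of
$$\prod_{j=1}^{n(\ell+1)}(|x|^2-n-2\delta j)+\eta K(x).$$
For small $\eta>0$ it is strictly hyperbolic, and a suitable choice of $K$ realizes any given collection $\omega$.

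{\em Closing the hyperplanes.} Replace each hyperplane by a tangent sphere of very large radius lying on its positive side. Each of these spheres gives one quadratic form $A_k$. The total degree is now at most $C_n\ell$, where $C_n$ depends only on $n$. Adding spheres that enclose everything, we can raise it to any even $m\ge C_n\ell$.

{\em General position.} An arbitrarily small generic perturbation of all the forms now gives an admissible system. Its forms $A_k(0,x)$ are as close to powers of $|x|^2$ as we wish.

In the cube, the index of this system differs from the model function $I$ by a constant. So its oriented smoothing has a component with the tree $T_Q(\omega)$, where $Q$ is the block of level $k$. Given $m$, take the largest $\ell=2^k$ with $C_n\ell\le m$, and apply (\ref{count}). \hfill$\Box$

\section{Lacunas with a prescribed principal part}

\begin{definition}\rm
Let $m$ be even, $0\le m<d$. An {\em $m$-extension} of a form $f_d(x)$ is a form
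$$F(t,x)=\kappa\,t^{d-m}|x|^m+\sum_{j=m+1}^dt^{d-j}g_j(x),\qquad g_d=f_d,\quad\kappa\ne0,$$
that has $d-m$ distinct real roots in $t$ for every real $x\ne0$.
\end{definition}

A $0$-extension is strictly hyperbolic with respect to $\partial/\partial t$. It is therefore a Petrovskii form, by Theorem \ref{helly} with $r=1$.

\begin{proposition}\label{insert}
Let $n$ be odd, and let $f$ be an ordinary singularity whose principal part has an $m$-extension. Then $f$ has an odd local lacuna. If $m\ge m_0$, it has at least $2^{c_1m^n}/(2d)^n$ of them.
\end{proposition}

\noindent{\it Proof.}
The case $m=0$ follows from Proposition \ref{local}. For $m>0$, let $G=G_\varepsilon$ be the smoothing of an admissible system of degree $m$, with $G(0,x)$ very close to $|x|^m$. A single nest of concentric spheres gives such a system. Put
$$H_\rho=\kappa\,t^{d-m}G(t,x)+\sum_{j=m+1}^d\rho^{j-m}t^{d-j}g_j(x).$$
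We claim that for small $\rho>0$ the pair $(\xi,s)$ of (\ref{tG}), with $s$ small, is adapted to $H_\rho$.

Outside a neighborhood of the equator this follows from stability, because $H_\rho\to\kappa t^{d-m}G$. Near the equator we have $\xi=\partial/\partial t$ and $G\ne0$. So it suffices to show that, for real $x$ near the unit sphere, the $d-m$ small roots $t$ of $H_\rho(t,x)$ are real and simple. We have
$$\rho^{m-d}H_\rho(\rho t,x)=\kappa\,t^{d-m}G(\rho t,x)+\sum_{j=m+1}^dt^{d-j}g_j(x).$$
For bounded $t$ this polynomial is very close to $F$, whose $d-m$ roots are real and simple. This proves the claim.

The chain bounded by $\Pi$ in (\ref{tG}) avoids $\{H_\rho=0\}$ for small $\rho$. Thus $\rho^{m-d}H_\rho$ is a Petrovskii form whose restriction to $\{t=0\}$ is $f_d$. Proposition \ref{local} gives an odd local lacuna.

The zero set of $H_\rho(1,x)$ consists of a small perturbation of the zero set of $G(1,x)$ and of some sheets far away from it. So every tree of the former occurs in the resulting lacuna. The collection of trees of the compact components of the real zero set is constant on each component of the discriminant complement. In our lacunas this collection has at most $d(2d-1)^{n-1}$ members \cite{Mil}. It remains to apply Proposition \ref{many}. \hfill$\Box$
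\medskip

\noindent{\it Proof of Theorem \ref{main} for odd $d$.}
The form $t|x|^{d-1}+f_d(x)$ is a $(d-1)$-extension of $f_d$. Apply Proposition \ref{insert}, and recall that $\mu=(d-1)^n$. \hfill$\Box$

\section{Singularities of corank three}

In this section $n=3$, and $C\subset\CP^2$ is the nonsingular curve $\{f_d=0\}$. Its genus is $g=(d-1)(d-2)/2$.

\subsection{Determinantal representations}
A {\em sign function} is a locally constant function $\epsilon$ with values $\pm1$ on the set $\{f_d=0\}\cap S^2$, such that $\epsilon(-x)=(-1)^{d-1}\epsilon(x)$. If the real part of $C$ has $k$ components, there are $2^k$ sign functions. The next lemma is essentially contained in \cite{Vin}. We recall the argument in order to keep track of the signs.

\begin{lemma}\label{det}
For every sign function $\epsilon$ there are Hermitian $d\times d$ matrices $L_1,L_2,L_3$ such that the pencil $L(x)=\sum x_iL_i$ has the following properties. Its determinant is a nonzero multiple of $f_d$. At the real zeros of $f_d$, the matrix $\adj L$ has rank one, and the sign of its trace is $\epsilon$ everywhere or $-\epsilon$ everywhere.
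\end{lemma}

\noindent{\it Proof.}
By the Weierstrass approximation theorem there is a form $p$ of some degree $d-1+2a$, not divisible by $f_d$, with sign $\epsilon$ at the real zeros of $f_d$. Then $h=p/|x|^{2a}$ is a real meromorphic section of ${\mathcal O}_C(d-1)$ without real zeros or poles. Its divisor can be written as $E+\bar E$, where $\deg E=g-1+d$.

Adding to $E$ a divisor $\sum(z_i-\bar z_i)$ with non-real $z_i$ does not change $E+\bar E$. The classes of these divisors are Zariski dense in the Jacobian. Indeed, the map $(z_i,z_i')\mapsto\sum_{i=1}^g(z_i-z_i')$ is surjective, and the equations $z_i'=\bar z_i$ define a totally real submanifold of maximal dimension. So we can assume that the line bundle ${\mathcal O}_C(E)(-1)$, of degree $g-1$, has no sections.

Let $\phi_1,\dots,\phi_d$ be a basis of the space of meromorphic functions $\phi$ with $(\phi)\ge-E$. Put $\bar\phi(z)=\overline{\phi(\bar z)}$. The sections $h\phi_a\bar\phi_b$ are holomorphic, so they are the restrictions of unique homogeneous polynomials of degree $d-1$. These polynomials form a Hermitian matrix $M$. By Dixon's construction (see \cite{Beau}, \S3), the absence of sections of ${\mathcal O}_C(E)(-1)$ implies that $\det M=cf_d^{d-1}$ with $c\ne0$, and that $L=f_d^{2-d}\adj M$ is a linear pencil.

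Then $\det L=c^{d-1}f_d$ and $\adj L=c^{d-2}M$. The matrix $\adj L$ has rank one on $C$ because $C$ is nonsingular. At the real points of $C$ we have $M=h\phi\phi^*$, so its trace has the sign $\epsilon$. \hfill$\Box$

\begin{lemma}\label{schur}
Let $L$ be such a pencil, and let $W\subset\C^d$ be a subspace of even dimension $m<d$. Suppose that the determinant of the restriction of the Hermitian form $L(x)$ to $W$ is a nonzero multiple of $|x|^m$. Then, for a generic positive semidefinite matrix $P$ with kernel $W$, a multiple of $\det(tP+L(x))$ is an $m$-extension of $f_d$. The case $W=0$ is allowed.
\end{lemma}

\noindent{\it Proof.}
In a basis adapted to $W$, our determinant is a nonzero multiple of $|x|^m\det(tP'+S(x))$. Here $P'$ is positive definite of size $d-m$, and the Hermitian Schur complement $S(x)$ is smooth on $S^2$. All roots in $t$ are real, and the multiplicity of a root is the corank of $tP'+S(x)$.

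For $t=0$ this corank is that of $L(x)$, which is at most one. Hermitian matrices of corank at least two form a set of codimension four, while $(t,x)$ runs over a three-dimensional manifold. For $t\ne0$ the map $P'\mapsto tP'+S(x)$ is a submersion. So for generic $P'$ the corank never exceeds one. \hfill$\Box$

\subsection{Proof of Theorem \ref{ovals}}
Given $\epsilon$, Lemmas \ref{det} and \ref{schur} provide a $0$-extension $F$. The derivative $\partial_tF(0,x)$ is a constant multiple of $\tr(P\adj L(x))$. Replacing $t$ by $-t$ if necessary, we can assume that it has the sign $\epsilon$ at the real zeros of $f_d$. Proposition \ref{local} gives a lacuna. We must determine when two such lacunas can coincide.

Let $Z=\{F(1,x)=0\}$, and let $J(x)$ be the number of points of $Z$ on the segment $[0,x]$. At infinity in a direction $\theta\in S^2$ with $f_d(\theta)\ne0$, this number is the number $J_\infty(\theta)$ of positive roots of $F(t,\theta)$. Near the curve $\{f_d=0\}$ one root is approximately $-f_d/\partial_tF$. So the jumps of $J_\infty$ determine $\epsilon$.

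Suppose that $\min J_\infty>0$. The compact components of $Z$ then form a nest of $\min J_\infty$ spheres around the origin. The number $J(x)$ is the least number of intersections with $Z$ of a generic path from the innermost region of this nest to $x$. Hence $J_\infty$, and with it $\epsilon$, is an invariant of the lacuna.

Suppose that $J_\infty(\theta)=0$ for some $\theta$. Then $Z$ has no compact components, and $(0,\theta)$ lies in the hyperbolicity cone of $F$. So $f_d$ is hyperbolic with respect to $\theta$, and $\epsilon$ is the sign of $\partial_\theta f_d$. A nonsingular hyperbolic curve has only two hyperbolicity cones, both lying over its innermost oval. Hence this case occurs for at most two sign functions. The corresponding lacunas may coincide with each other, but they differ from all the previous ones. \hfill$\Box$

\subsection{Proof of Theorem \ref{main} for $n=3$ and even $d$}
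Theorem \ref{ovals} gives one lacuna. By Proposition \ref{insert}, it remains to construct an $m$-extension with $m=2b$, where $b=\lfloor d/36\rfloor$. We do it with the help of Lemma \ref{schur}.

\begin{lemma}\label{balanced}
If $d$ is even, the pencil $L$ can be chosen so that $L(x)$ has at least $d/2-1$ positive eigenvalues for every real $x\ne0$.
\end{lemma}

\noindent{\it Proof.}
We may assume that $f_d>0$ outside all ovals. Then no component of the set $\{f_d\le0\}\subset S^2$ is invariant under the antipodal map. So this set carries an odd locally constant function $\epsilon$ with values $\pm1$. Apply Lemma \ref{det} to the restriction of $\epsilon$ to the boundary.

Near the curve, the small eigenvalue of $L$ is approximately $\det L/\tr\adj L$. So, on passing from $\{f_d>0\}$ to $\{f_d<0\}$, the signature of $L$ jumps by $2\iota\epsilon$, with a fixed sign $\iota$. Subtract from the signature the function that equals $2\iota\epsilon$ on $\{f_d<0\}$ and zero elsewhere. The difference has no jumps, so it is constant. It is also odd, so it is zero. Thus the signature is $0$ or $\pm2$ outside the curve. On the curve it is $\pm1$, and the corank is one. \hfill$\Box$
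\medskip

Let $E\subset\C^d$ be a subspace of codimension at most $18b-3$. We claim that every point of $\R^3$ has the form $(w^*L_iw)_{i=1}^3$ with $w\in E$. By Lemma \ref{balanced}, each form $L(x)$, $x\ne0$, is positive on some vector of $E$. Hence the convex cone of the points $(\tr L_iX)_{i=1}^3$, where $X\ge0$ has its range in $E$, lies in no half-space. So it is all of $\R^3$.

Represent a given point by a matrix $X$ of the least possible rank $r$. If $r\ge2$, the Hermitian matrices with range in that of $X$ form a real space of dimension $r^2>3$. This space contains $Y\ne0$ with all $\tr L_iY=0$. Adding a suitable multiple of $Y$ to $X$ lowers the rank and keeps the matrix semidefinite. This contradiction shows that $r\le1$, and proves the claim.

Using the claim, choose successively $6b$ vectors $w_{a,i,\pm}$, where $1\le a\le b$ and $1\le i\le3$, such that
$$w_{a,i,\pm}^*\,L(x)\,w_{a,i,\pm}=\pm x_i,$$
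and such that different vectors are orthogonal with respect to $L_1$, $L_2$ and $L_3$. This is possible because each chosen vector imposes three linear conditions on the later ones.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $\zeta_{i,\pm}\in\C^2$ be unit eigenvectors of $\sigma_i$ with eigenvalues $\pm1$. Consider the linear map
$$(\C^2)^b\to\C^d,\qquad(z_1,\dots,z_b)\mapsto\sum_{a,i,\pm}(\zeta_{i,\pm}^*z_a)\,w_{a,i,\pm}.$$
It pulls $L(x)$ back to the direct sum of $b$ copies of $\sum x_i\sigma_i$, whose determinant is $(-|x|^2)^b$. In particular it is injective, and its image $W$ satisfies the hypothesis of Lemma \ref{schur}. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{The other three parity cases}

\begin{proposition}\label{even}
Let $g=g_0+(\mbox{terms of higher weight})$ be a real singularity in at least two variables, where $g_0$ is nondegenerate and weighted homogeneous of degree one, with weights $w_i$. If $\sum w_i\le1$ and $g_0$ takes both signs, then $g$ has no even local lacunas.
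\end{proposition}

\noindent{\it Proof.}
Suppose there is such a lacuna. Let $\lambda\to0$ along a path in it on which $V_\lambda$ is nonsingular. The real part of $V_\lambda$ is homologous, with fixed boundary, to a chain in $\partial V_\lambda$. The manifolds $\partial V_\lambda$ form a trivial bundle over a full neighborhood of $\lambda=0$, so these chains can be chosen to converge. The form $dx/dg_\lambda$ is closed on $V_\lambda$, and it is regular near $\partial V_0$. Hence its integral over the real part of $V_\lambda$ stays bounded.

This integral is the integral of the positive density $|dx/dg_\lambda|$. By Fatou's lemma, $|dx/dg|$ is integrable over the real zero set of $g$ with the origin removed. Now take a compact piece of the smooth hypersurface $\{g_0=0\}\setminus0$ and apply the dilations $x_i\mapsto\rho^{w_i}x_i$. For small $\rho$, the zero set of $g$ contains a nearby piece that contributes at least $c\rho^{\sum w_i-1}\ge c$ to the integral. There are infinitely many disjoint such pieces, which is a contradiction. \hfill$\Box$
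\medskip

\noindent{\it Proof of Theorem \ref{table}.}
By the stabilization rules, the four columns of Table \ref{t1} count, respectively, the even lacunas of $f-z^2$, the even lacunas of $f+z^2$, the odd lacunas of $f$, and the even lacunas of $f$. The third column is given by Theorem \ref{main}.

For $d\ge6$ the sums of weights $3/d$ and $3/d+1/2$ do not exceed one. So Proposition \ref{even} gives all the zeros. In the remaining cells the function has an extremum at the origin. Adding a small constant of the appropriate sign makes its real zero set empty, and the even class vanishes. \hfill$\Box$

\section{Global lacunas}\label{global}

Put $n=N-2$, and use coordinates $(\tau,y)$ in the space of momenta, with $y\in\R^{n+1}$. Let $P$ be strictly hyperbolic with respect to $\partial/\partial\tau$, and suppose that $P(0,y)$ has no singular real zeros. Choose an even field $\xi$ such that $dP(\xi)$ and $\partial_\tau P$ have the same sign at these zeros. The {\em Petrovskii condition} for the section $\{\tau=0\}$ says that the corresponding cycle $\Pi$ is homologous to zero over $\C$ in $\CP^n\setminus\{P(0,y)=0\}$, see \cite{ABG}, Part I, \S10.
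\medskip

\noindent{\it Proof of Theorem \ref{thglobal}.}
1. Take an admissible system of degree $d$ from Proposition \ref{many}, and put
$$P(\tau,y)=\re\prod_k\bigl(A_k(y+\tau e_k)+i\varepsilon|y|B_k(y+\tau e_k)\bigr).$$
Then $P(0,y)=G_\varepsilon(y)$.

For real $y\ne0$, the polynomial $\tau\mapsto A_k(y+\tau e_k)$ has only real roots. So its logarithmic derivative $B_k/A_k$ has a negative imaginary part for $\im\tau>0$. For such $\tau$ we get
$$|A_k+i\varepsilon|y|B_k|>|A_k-i\varepsilon|y|B_k|$$
for all $k$, and hence $P\ne0$. Thus $P$ is hyperbolic.

At $\tau=0$, the argument of each factor has a negative derivative in $\tau$, by Laguerre's inequality $B_k^2-A_k\partial_\tau B_k>0$. Comparing this with Proposition \ref{smoothing}, we see that $\partial_\tau P$ and $dP(\xi)$ have the same sign at the real zeros of $G_\varepsilon$. So the Petrovskii condition holds by (\ref{tG}).

By Nuij's theorem \cite{Nuij}, $P$ can be approximated by strictly hyperbolic forms. This preserves the Petrovskii condition and the isotopy type of the section. The number of these types is estimated as in the proof of Proposition \ref{insert}. Our sections are not single nests, so they are not hyperbolic. Hence the hyperplane $\{\tau=0\}$ misses the hyperbolicity cone of $P$, and the dual point lies in the propagation cone.

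2. For $n=2$ the field $\xi$ orients the real part of the plane curve $C$. The cycle $\Pi$ is homologous to the Leray tube around this oriented real part, see \cite{Petr}, \cite{ABG}. So the Petrovskii condition holds exactly when the real part is empty, or $C$ is dividing and the orientation is a complex one.

The orientation is determined by the sign function of $\partial_\tau P(0,y)$, and the $2^k$ sign functions give all $2^k$ orientations. Lemmas \ref{det} and \ref{schur} apply to every nonsingular curve of degree at least two. As in the proof of Theorem \ref{ovals}, they realize each sign function by a strictly hyperbolic $P$ with section $C$. For a line the statement is obvious. \hfill$\Box$

\end{document}
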